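\documentclass[12pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Virtual Poincar\'e polynomial of the fibres of a regular map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Fichou and Shiota, the virtual Poincar\'e polynomial of the fibres of a regular map between real algebraic varieties is a constructible function on the target. We characterise the functions which arise in this way. When all fibres are infinite, the only further conditions are that the leading coefficient be positive and that the value at $-1$ be a sum of signs of polynomials. These conditions do not suffice in general, and we give the exact substitute for the second one.
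\end{abstract}
\maketitle

\section*{Introduction}

Let $f:X\to Y$ be a regular map between real algebraic varieties. By Hardt's triviality theorem, the Euler characteristic of the fibre $f^{-1}(y)$ is constant on each piece of a finite semialgebraic partition of $Y$. Its values on different pieces are far from independent. If $Y$ is irreducible they are generically constant modulo $2$ (see \cite{AK}), a fact which contains Sullivan's theorem on links \cite{Su}, and they are governed modulo $4$ by the sign of one polynomial \cite{CK}. Both facts follow from the theorem of Parusi\'nski and Szafraniec \cite{PS}: the Euler characteristic of the fibres is a sum of signs of polynomials. Such sums are exactly the algebraically constructible functions of \cite{MCP1}.

The virtual Poincar\'e polynomial $\beta(X)\in\Z[u]$ of McCrory and Parusi\'nski \cite{MCP} refines the Euler characteristic with compact supports, which is its value at $u=-1$. Fichou and Shiota \cite{FS} proved that the function
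$$\beta_f:Y\to\Z[u],\qquad \beta_f(y)=\beta(f^{-1}(y)),$$
is constant on the connected components of the strata of an algebraic stratification of $Y$. Later Parusi\'nski and P\u aunescu \cite{PP} constructed arc-wise analytic trivialisations along such strata, and these preserve $\beta$ by \cite{MCP2}. Those results compare fibres over one connected stratum. They leave open how the values of $\beta_f$ on different ones are related. Since $\beta$ classifies arc-symmetric sets up to cutting and pasting \cite{Fi}, one could expect many more relations than for the Euler characteristic.

In Theorem \ref{main} we strengthen the theorem of Fichou and Shiota to a necessary and sufficient condition, valid over any $Y$ and for fibres of any dimension. A constructible function $\varphi:Y\to\Z[u]$, whose non-zero values have positive leading coefficient, is of the form $\beta_f$ if and only if its value at $u=-1$ can be written $N-N'$, where $N$ and $N'$ count the points in the fibres of two regular maps with finite fibres, and $N'(y)=0$ whenever $\varphi(y)$ is a constant polynomial. If no value of $\varphi$ is constant, this just says that the value at $-1$ is a sum of signs of polynomials (Corollary \ref{infinite}). We also determine the virtual Poincar\'e polynomials of links (Corollary \ref{link}).

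One would like the criterion by sums of signs to hold without any assumption. We show in Theorem \ref{signs} that it does when $\dim Y\le2$, and that it fails on every $Y$ of dimension at least $4$. Thus the necessary condition of Theorem \ref{main} is strictly stronger than the one coming from \cite{PS}. The difference is caused only by fibres with fewer than $4^{\dim Y-1}$ points. We do not know whether the two conditions agree when $\dim Y=3$.

The main step of the proof is to construct a family of curves which has exactly one circle over each point of a given semialgebraic set, and is empty elsewhere. Such a family has in general no section on which to build. We start instead from a polynomial with a variable number $k$ of real roots and form a grid of $4k$ circles on a torus. We then apply the classical method of small perturbations (see \cite{Br}) to smooth some of the crossings. The rule depends rationally on the coefficients of the polynomial, and it produces a single circle for every $k\ge1$ and nothing for $k=0$.

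\vskip 5mm

The first section collects the facts we need about $\beta$, finite families and families of curves. The second contains the main theorem, its corollaries and its proof. The third compares the main theorem with the criterion by sums of signs.

\section{Preliminaries}

A variety is an affine real algebraic variety in the sense of \cite{BCR}. Zariski locally closed subsets of real projective spaces are varieties. A \emph{family} over $Y$ is a regular map $f:X\to Y$, and we write $X_y=f^{-1}(y)$. A function on $Y$ is \emph{constructible} if it takes finitely many values, each on a semialgebraic set. We regard $Y$ as an algebraic set, with ring of polynomial functions $\mathcal P(Y)$ and, if $Y$ is irreducible, function field $\mathcal K(Y)$.

\subsection{Virtual Poincar\'e polynomial}

\begin{prop}[\cite{MCP}]\label{beta}
There is an invariant $\beta(X)\in\Z[u]$ of varieties up to isomorphism with the following properties.
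\begin{enumerate}
\item If $X$ is compact and non singular, $\beta(X)=\sum_i\dim H_i(X,\Z/2)\,u^i$.
\item $\beta(X)=\beta(Z)+\beta(X\setminus Z)$ for $Z$ Zariski closed in $X$, and $\beta(X\times X')=\beta(X)\beta(X')$.
\item If $X\ne\emptyset$, then $\beta(X)$ has degree $\dim X$ and positive leading coefficient.
\item The value of $\beta(X)$ at $u=-1$ is the Euler characteristic with compact supports $\chi_c(X)$.
\end{enumerate}
\end{prop}

Call a polynomial in $\Z[u]$ \emph{admissible} if it is zero or has positive leading coefficient.

\begin{lem}\label{point}
Every admissible polynomial is the virtual Poincar\'e polynomial of a variety.
\end{lem}

\begin{proof}
Write a non-zero admissible polynomial as $u^n+\sum_{i\le n}c_iu^i$ with $c_n\ge0$, and recall that $\beta(\R^i)=u^i$. For each $c_i<0$, remove $|c_i|$ affine subspaces of dimension $i$ from $\R^n$, all of them lying in distinct parallel hyperplanes. For each $c_i>0$, add $c_i$ disjoint copies of $\R^i$.
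\end{proof}

\begin{thm}[\cite{FS}]\label{FS}
For every family $f:X\to Y$ there is an algebraic subset $Z\subset Y$, with $\dim Z<\dim Y$, such that $\beta_f$ is constant on each connected component of $Y\setminus Z$.
\end{thm}

By induction on $\dim Y$, the function $\beta_f$ is therefore constructible. We call a function $Y\to\Z[u]$ \emph{realisable} if it equals $\beta_f$ for some family $f$. Sums and products of realisable functions are realisable, by disjoint unions and fibre products.

\begin{rmk}\label{generic}
A function is realisable as soon as its restrictions to a Zariski open set and to the complement are: take the disjoint union of the two families. By noetherian induction, a function on $Y$ is thus realisable if every irreducible algebraic subset of $Y$ has a non-empty Zariski open subset on which it is realisable.
\end{rmk}

When $Y$ is irreducible, to \emph{shrink} $Y$ means to replace it with a non-empty Zariski open subset.

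\begin{lem}\label{small}
Let $Y$ be irreducible and let $e:Y\to\,]0,+\infty[$ be a semialgebraic function, not necessarily continuous. After shrinking $Y$, there is a regular function $\eps$ on $Y$ with $0<\eps<e$.
\end{lem}

\begin{proof}
The graph of $1/e$ has dimension $\dim Y$, so it is not Zariski dense in $Y\times\R$. After shrinking $Y$, the function $1/e$ therefore satisfies an equation $s^r+a_1s^{r-1}+\cdots+a_r=0$ with regular coefficients. Then $1/e\le 1+\sum|a_i|<1+r+\sum a_i^2$, and we take $\eps=(1+r+\sum a_i^2)^{-1}$.
\end{proof}

\subsection{Finite families}

A \emph{counting function} on $Y$ is a function $y\mapsto\#H_y$, where $H\to Y$ is a family with finite fibres. For instance, if $q\in\mathcal P(Y)$ then $1+\sgn q$ counts the real solutions of $t^2=q(y)$. Counting functions are realisable, and they are closed under sums and products. By \cite{PS}, every counting function is a finite sum of signs of polynomials.

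\begin{lem}\label{power}
If $S\subset Y$ is semialgebraic and $m\ge\max(1,\dim Y)$, then $2^m\un_S$ is a counting function.
\end{lem}

\begin{proof}
We follow \cite{MCP1}. The set $S$ is a finite disjoint union of sets $\{p=0,\ q_1>0,\ldots,q_r>0\}$. By the Br\"ocker--Scheiderer theorem \cite[\S 6.5]{BCR}, a basic open subset of $Y$ can be defined by $m$ strict inequalities, so we may take $r=m$. The equations $p(y)=0$ and $t_i^2q_i(y)=1$, for $1\le i\le m$, have $2^m$ real solutions over each point of such a set, and none elsewhere.
\end{proof}

\begin{lem}\label{roots}
Let $N$ be a counting function on an irreducible variety $Y$. After shrinking $Y$, there is a monic polynomial $P_y(t)$, whose coefficients are regular functions of $y\in Y$, which for each $y$ has only simple roots and exactly $N(y)$ real ones.
\end{lem}

\begin{proof}
Let $N$ count the fibres of an algebraic set $H\subset Y\times\R^n$, and put $K=\mathcal K(Y)$. Since $\dim H\le\dim Y$, the $K$-algebra $\mathcal P(H)\otimes_{\mathcal P(Y)}K$ has finite dimension. It is reduced, hence isomorphic to $K[t]/(P)$ for a monic polynomial $P$ with simple roots (possibly $P=1$). The isomorphism is defined after inverting one non-zero element of $\mathcal P(Y)$. Invert also the discriminant of $P$ and take real points.
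\end{proof}

\subsection{Families of curves}

\begin{lem}\label{curves}
Let $X\to B$ be a regular map of irreducible varieties, with Zariski dense image and $\dim X=\dim B+1$. There are a family $C\to B$, whose fibres are compact non singular curves or empty, and an algebraic subset $D\subset C$ with finite fibres, such that $C\setminus D$ is isomorphic over $B$ to a non-empty Zariski open subset of $X$.
\end{lem}

\begin{proof}
The field $\mathcal K(X)$ is the function field of a smooth projective curve over $\mathcal K(B)$. This curve extends to a smooth projective scheme $\mathcal C$ of relative dimension one over a non-empty open subscheme $\mathcal U$ of $\operatorname{Spec}\mathcal P(B)$. If $\mathcal U$ is small enough, the birational map from $\mathcal C$ to $\operatorname{Spec}\mathcal P(X)$ is an open immersion outside a closed subscheme $\mathcal D$ which is finite over $\mathcal U$. Take $C=\mathcal C(\R)$ and $D=\mathcal D(\R)$. The set $C\setminus D$ is not empty because real points are Zariski dense in $\operatorname{Spec}\mathcal P(X)$.
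\end{proof}

\section{Virtual Poincar\'e polynomial of the fibres}

Given a function $\varphi:Y\to\Z[u]$, we denote by $\chi_\varphi(y)$ the value of the polynomial $\varphi(y)$ at $u=-1$, and we put
$$Y_+=\{y\in Y:\ \deg\varphi(y)>0\}.$$
If $\varphi=\beta_f$, then $\chi_\varphi(y)=\chi_c(X_y)$ and $Y_+$ is the set of points with infinite fibre.

\begin{thm}\label{main}
Let $Y$ be a real algebraic variety and $\varphi:Y\to\Z[u]$ a function. There is a regular map $f:X\to Y$ with $\beta(f^{-1}(y))=\varphi(y)$ for all $y\in Y$ if and only if
\begin{enumerate}
\item $\varphi$ is constructible,
\item each value of $\varphi$ is zero or has positive leading coefficient,
\item $\chi_\varphi=N-N'$, where $N$ and $N'$ are counting functions and $N'$ vanishes outside $Y_+$.
\end{enumerate}
\end{thm}

\begin{rmk}
Condition (3) depends only on $\chi_\varphi$ and $Y_+$. Hence the virtual Betti numbers of positive degree of the fibres can be any constructible functions $\beta_1,\ldots,\beta_d$, provided that at each point the last non-zero one is positive. Indeed, we can choose $\beta_0$ so that $\chi_\varphi=0$.
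\end{rmk}

We draw three consequences before proving the theorem. The first is the analogue for $\beta$ of the description of algebraically constructible functions in \cite{PS}.

\begin{cor}\label{infinite}
Assume that no value of $\varphi:Y\to\Z[u]$ is a constant polynomial. Then $\varphi$ is realisable if and only if it is constructible, its values have positive leading coefficient, and $\chi_\varphi$ is a sum of signs of polynomials. In that case it is realised by a proper map.
\end{cor}

\begin{proof}
Here $Y_+=Y$. A difference of counting functions is a sum of signs, and conversely $\sum_{i=1}^s\sgn q_i$ is the difference of the counting functions $\sum_{i=1}^s(1+\sgn q_i)$ and $s$. So the first assertion follows from Theorem \ref{main}.

For the second, realise $\varphi-1$ by an algebraic set $X\subset Y\times\R^n$. Identify $\R^n$ with $S^n\setminus\{\infty\}$ by stereographic projection. Then
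\begin{equation}\label{compact}
\overline X=X\cup(Y\times\{\infty\})
\end{equation}
is an algebraic subset of $Y\times S^n$, and each fibre has gained one point.
\end{proof}

\begin{cor}\label{circles}
For every constructible function $\nu:Y\to\N$ there is a family whose fibre over each $y\in Y$ is a compact non singular curve with exactly $\nu(y)$ connected components. In particular, every semialgebraic subset of $Y$ is the image of a regular map whose non-empty fibres are diffeomorphic to a circle.
\end{cor}

\begin{proof}
As in Remark \ref{generic}, we may assume that $Y$ is irreducible and we may shrink it. By Theorem \ref{main}, some family $X\to Y$ realises $(1+u)\nu$. Its fibres have dimension at most one, so $\dim X\le\dim Y+1$, and the irreducible components of dimension $\dim Y+1$ have Zariski dense image. Apply Lemma \ref{curves} to each of these and let $C\to Y$ be the disjoint union of the resulting families.

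The families $C$ and $X$ are isomorphic outside algebraic subsets of dimension at most $\dim Y$, which have finite fibres after shrinking $Y$. Hence the coefficient of $u$ in $\beta(C_y)$ is $\nu(y)$, and this is the number of components of $C_y$.
\end{proof}

If $W$ is a real algebraic set and $a\in W$, Theorem \ref{FS} shows that the virtual Poincar\'e polynomial of the intersection of $W$ with a small sphere centred at $a$ does not depend on the radius. This is the virtual Poincar\'e polynomial of the link, defined in \cite{FS}.

\begin{cor}\label{link}
A polynomial $L\in\Z[u]$ is the virtual Poincar\'e polynomial of the link of a real algebraic set at a point if and only if it is admissible and $L(-1)$ is even.
\end{cor}

\begin{proof}
The conditions are necessary by Proposition \ref{beta} and Sullivan's theorem that links have even Euler characteristic \cite{Su}. A constant $L=2c$ is obtained from $c$ concurrent lines, or from a point if $c=0$.

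Let $L$ be non-constant. The function $2\cdot\un_{\{t>0\}}$ on $\R$ counts the solutions of $s^2t=1$, so $(L-2)\un_{\{t>0\}}$ satisfies the conditions of Theorem \ref{main}. Realise it by $X\subset\R\times\R^n$ and form $\overline X\subset\R\times S^n$ as in \eqref{compact}. Then $\beta(\overline X_t)$ equals $L-1$ for $t>0$ and $1$ for $t<0$. Put
$$W=\{(t,tv):\ (t,v)\in\overline X\}\subset\R\times\R^{n+1}.$$
This set contains the origin and lies in the cone $\{(t,w):\|w\|^2=t^2\}$. Moreover $W\setminus\{0\}$ is Zariski closed in the punctured cone, so $W$ is algebraic. Its intersection with the sphere of radius $\sqrt2\,t$ centred at $0$ is isomorphic to $\overline X_t\sqcup\overline X_{-t}$, whose virtual Poincar\'e polynomial is $L$.
\end{proof}

\begin{rmk}
By \cite{Fi}, two arc-symmetric sets have the same virtual Poincar\'e polynomial exactly when they are piecewise homeomorphic in the arc-symmetric category. Theorem \ref{main} therefore tells which varieties can be prescribed, up to this equivalence, as the fibres of a regular map over the pieces of a semialgebraic partition.
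\end{rmk}

The proof of Theorem \ref{main} rests on an explicit plane curve. Let $P\in\R[t]$ be monic of degree $n\ge1$, with simple roots, and let $\theta_1<\cdots<\theta_k$ be its real roots. Let $\eta$ and $R$ be positive numbers such that
\begin{equation}\label{gaps}
\eta<|\theta_i-\theta_j|<R\qquad\text{for all } i\ne j.
\end{equation}
Consider the polynomials
$$A(x)=P(x)P(x-\eta),\quad B(z)=P(z)P(z-R),\quad \Delta(x,z)=\frac{P(x)-P(z)}{x-z},$$
and
\begin{align*}
\gamma(x,z)={}&\big[P(x-\eta)P(z-R)\big]^2+\big[P(x)P(z-R)\Delta(x-\eta,z)\big]^2\\
&+\big[P(x)P(z)\Delta(x-\eta,z-R)\big]^2-\big[P(x-\eta)P(z)\Delta(x,z-R)\big]^2.
\end{align*}
Let $\Gamma_\eps\subset\R^2$ be defined by the equation
\begin{equation}\label{Gamma}
(1+x^2)^{2n}(1+z^2)^{2n}A(x)B(z)+\eps\,A'(x)B'(z)\gamma(x,z)=0.
\end{equation}

\begin{prop}\label{grid}
For all small enough $\eps>0$, the set $\Gamma_\eps$ is empty if $k=0$, and $\beta(\Gamma_\eps)=1+u-3k^2-k$ if $k\ge1$.
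\end{prop}

\begin{proof}
Dividing \eqref{Gamma} by $(1+x^2)^{3n}(1+z^2)^{3n}$ gives an equation $F+\eps G=0$, where
$$F=\frac{A(x)}{(1+x^2)^n}\cdot\frac{B(z)}{(1+z^2)^n}.$$
The polynomial $A'(x)B'(z)\gamma(x,z)$ has degree at most $6n-3$ in each variable. So $F$ and $G$ extend to regular functions on the torus $T=\PP^1(\R)\times\PP^1(\R)$, and $G$ vanishes on $T\setminus\R^2$. Let $\overline\Gamma_\eps$ be the zero set of $F+\eps G$ in $T$.

Each factor of $F$ equals $1$ at infinity. Hence $F^{-1}(0)$ is the grid formed by the circles
$$V_i:\ x=\theta_i,\qquad V_i':\ x=\theta_i+\eta,\qquad H_j:\ z=\theta_j,\qquad H_j':\ z=\theta_j+R,$$
for $1\le i,j\le k$. These $4k$ circles are distinct by \eqref{gaps}, and we orient them by increasing coordinate. If $k=0$, then $F$ has no zero on the compact set $T$, so $\overline\Gamma_\eps$ is empty for small $\eps$. From now on $k\ge1$. Note that $\overline\Gamma_\eps\setminus\Gamma_\eps$ consists of $4k$ points.

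\vskip 3mm
\textit{The crossings}.

The grid has $4k^2$ crossings. Since the roots of $P$ are simple, $\Delta(\theta_i,\theta_j)\ne0$ exactly when $i=j$. At a crossing $V_i\cap H_j$, $V_i'\cap H_j$, $V_i'\cap H_j'$ or $V_i\cap H_j'$, all the brackets in $\gamma$ vanish except possibly the first, second, third or fourth respectively. Using \eqref{gaps} we find that
\begin{itemize}
\item $\gamma>0$ at $V_i\cap H_j$ for all $i,j$, and at $V_i'\cap H_i$ and $V_i'\cap H_i'$ for all $i$;
\item $\gamma<0$ at $V_i\cap H_i'$ for all $i$;
\item at the other $3k^2-3k$ crossings all four brackets vanish, so that $\gamma$ and $d\gamma$ vanish.
\end{itemize}

On the grid, $dF$ vanishes only at the crossings, which are non-degenerate saddles of $F$. Fix small disjoint boxes around them. Outside the boxes, for small $\eps$, the curve $\overline\Gamma_\eps$ is non singular and is obtained from the grid by a small isotopy. In the box around a crossing $c=(c_1,c_2)$ we apply the Morse lemma with parameters. The function $F+\eps G$ has a single critical point there, a saddle, with critical value $\eps G(c)+O(\eps^2)$.

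If $\gamma(c)=0$, this critical point is $c$ and the critical value is zero. So $\overline\Gamma_\eps$ keeps a node with two real branches at $c$. If $\gamma(c)\ne0$, then $G(c)$ has the sign of $\gamma(c)\,\partial_x\partial_zF(c)$. So the crossing is replaced by two disjoint arcs, placed like the branches of the hyperbola
$$(x-c_1)(z-c_2)=-\eps\gamma(c).$$
When $\gamma(c)>0$, the incoming half of each circle is joined to the outgoing half of the other, and orientations are respected. When $\gamma(c)<0$, the two incoming halves are joined, and so are the two outgoing halves. We call these operations positive and negative smoothings.

Let $\widehat\Gamma$ be the strict transform of $\overline\Gamma_\eps$ under the blowing-up of its $3k^2-3k$ nodes. It is a compact non singular curve, with two points over each node. Thus
$$\beta(\Gamma_\eps)=\beta(\widehat\Gamma)-(3k^2-3k)-4k,$$
and it remains to show that $\widehat\Gamma$ is a single circle. Topologically, $\widehat\Gamma$ is obtained from the disjoint union of the $4k$ circles by cutting and reconnecting at the smoothed crossings, in any order. Observe that a smoothing between two different circles always merges them into one.

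\vskip 3mm
\textit{The positive smoothings}.

Take indices modulo $k$. Let $h_{i,j}$ be the oriented arc of $H_j$ from $V_i$ to $V_{i+1}$, and $v_{i,j}$ the oriented arc of $V_i$ from $H_j$ to $H_{j+1}$. The arcs $h_{k,j}$ and $v_{i,k}$ pass through infinity. After the smoothing of all the crossings $V_i\cap H_j$, the arc $h_{i,j}$ is followed by $v_{i+1,j}$ and then by $h_{i+1,j+1}$. So the circles $V_i$ and $H_j$ turn into $k$ oriented circles $O_0,\ldots,O_{k-1}$, where $O_l$ is made of the arcs $h_{i,j}$ with $i-j\equiv l$ and the arcs $v_{i,j}$ with $i-j\equiv l+1$.

By \eqref{gaps}, the point $V_i'\cap H_i$ lies on $h_{i,i}\subset O_0$. The smoothings at these points therefore merge all the $V_i'$ into $O_0$. The smoothings at the points $V_i'\cap H_i'$ then merge all the $H_i'$ into it as well. We obtain one oriented circle $O$, together with $O_1,\ldots,O_{k-1}$.

\vskip 3mm
\textit{The negative smoothings}.

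At the crossing $V_i\cap H_i'$, the horizontal branch belongs to $O$. Since $\theta_i+R>\theta_k$, the vertical branch lies on $v_{i,k}$. It therefore belongs to $O$ if $i=1$, and to $O_{i-1}$ if $i\ge2$.

For $i=1$ we cut $O$ into two oriented arcs, then join their initial points and join their end points. The result is again a single circle. For $i=2,\ldots,k$, the smoothing merges $O_{i-1}$ into this circle. Hence $\widehat\Gamma$ is connected and $\beta(\widehat\Gamma)=1+u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We obtain the necessity of (3) by fibring in curves. For the converse, we put the curves $\Gamma_\eps$ in a family and then divide $\varphi$ by $1+u$.

\vskip 3mm
\textbf{The conditions are necessary}

Conditions (1) and (2) follow from Theorem \ref{FS} and Proposition \ref{beta}. For (3) we prove, by induction on $\dim X$, that for every family $X\to Y$ there are counting functions $N$ and $N'$ such that
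\begin{equation}\label{claim}
\chi_c(X_y)=N(y)-N'(y),\quad\text{and $X_y$ is infinite if } N'(y)>0.
\end{equation}
If \eqref{claim} holds for each member of a finite partition of $X$ into Zariski locally closed subsets, it holds for $X$. By the induction hypothesis, it is therefore enough to prove \eqref{claim} for some non-empty Zariski open subset $X^0$ of an irreducible $X$. We may replace $Y$ by the Zariski closure of the image of $X$. Put $r=\dim X-\dim Y$.

If $r=0$, we choose $X^0$ with finite fibres and take $N'=0$. If $r>0$, choose $r-1$ regular functions on $X$ which are algebraically independent over $\mathcal K(Y)$. They give a map $X\to Y\times\R^{r-1}$ to which Lemma \ref{curves} applies. We take $X^0=C\setminus D$ and regard $C$ and $D$ as families over $Y$.

The fibres of $C_y\to\R^{r-1}$ are finite disjoint unions of circles, so $\chi_c(C_y)=0$ by Hardt's triviality theorem. Consequently $\chi_c(X^0_y)=-\chi_c(D_y)$. As $\dim D<\dim X$, we may write $\chi_c(D_y)=N_1(y)-N_1'(y)$ as in \eqref{claim}. If $D_y$ is empty, then $N_1'(y)=0$, and hence $N_1(y)=0$. If $D_y$ is not empty, then $C_y$ contains a circle which meets $D$ in a finite set, and hence $X^0_y$ is infinite. So \eqref{claim} holds for $X^0$ with $N=N_1'$ and $N'=N_1$.

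\vskip 3mm
\textbf{Families of punctured circles}

Let $N$ be any counting function on $Y$. We claim that
\begin{equation}\label{key}
(1+u)\un_{\{N>0\}}-N\quad\text{is realisable.}
\end{equation}
By Remark \ref{generic} we may assume that $Y$ is irreducible, and we may shrink it. Let $P_y$ be given by Lemma \ref{roots}. If its degree is zero then $N=0$ and there is nothing to prove.

Otherwise, apply Lemma \ref{small} to the minimum of $1$ and of the numbers $|\theta-\theta'|^{\pm1}$, where $\theta\ne\theta'$ run over the real roots of $P_y$. We obtain a positive regular function $\eta$ such that $\eta(y)$ and $R(y)=1/\eta(y)$ satisfy \eqref{gaps} for every $y$. Equation \eqref{Gamma}, written for $P_y$, $\eta(y)$ and $R(y)$, now defines a family of plane algebraic sets $\Gamma_{y,\eps}$ over $Y\times\R$. By Theorem \ref{FS}, the set of pairs $(y,\eps)$ such that
\begin{equation}\label{value}
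\beta(\Gamma_{y,\eps})=(1+u)\un_{\{N>0\}}(y)-3N(y)^2-N(y)
\end{equation}
is semialgebraic.

Let $e(y)$ be the supremum of the numbers $\delta\in\,]0,1]$ such that \eqref{value} holds whenever $0<\eps<\delta$. Such numbers exist by Proposition \ref{grid}, so $e$ is a positive semialgebraic function. After shrinking $Y$, Lemma \ref{small} gives a regular function $\eps$ with $0<\eps<e$. The sets $\Gamma_{y,\eps(y)}$ form a family over $Y$ which realises the right-hand side of \eqref{value}. Adding the counting function $3N^2$ proves \eqref{key}.

\vskip 3mm
\textbf{The conditions are sufficient}

First let $S\subset Y$ be semialgebraic. Apply \eqref{key} to the counting function $2^m\un_S$ of Lemma \ref{power}, and add this counting function back. We see that $(1+u)\un_S$ is realisable. By Lemma \ref{point}, so is its product with any admissible polynomial. Summing over level sets, we find that $(1+u)\psi$ is realisable for every constructible function $\psi$ with admissible values.

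Now let $\varphi$ satisfy (1), (2) and (3). Division by $1+u$ gives
$$\varphi=(1+u)Q+\chi_\varphi,$$
where $Q$ is constructible, vanishes outside $Y_+$, and has positive leading coefficient on $Y_+$. The set $S=\{N'>0\}$ is contained in $Y_+$, so the values of $Q-\un_S$ are admissible. Finally
$$\varphi=(1+u)(Q-\un_S)+\big((1+u)\un_S-N'\big)+N.$$
The first term is realisable by what we have just seen, the second by \eqref{key}, and the third is a counting function. Hence $\varphi$ is realisable.
\end{proof}

\section{Sums of signs of polynomials}

Condition (3) of Theorem \ref{main} implies the condition
\begin{enumerate}
\item[(3$'$)] $\chi_\varphi$ is a sum of signs of polynomials.
\end{enumerate}
The two agree when $Y_+=Y$. We now compare them when finite or empty fibres are allowed. For integer valued $\varphi$, this is a geometric counterpart of the question whether a quadratic form with non-negative signatures is Witt equivalent to a trace form; see \cite{Pr} and the references there. The negative answer below uses the classical technique of fans of orderings, which Bonnard \cite{Bo} applied to algebraically constructible functions.

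\begin{thm}\label{signs}
Let $Y$ be a real algebraic variety of dimension $d$.
\begin{enumerate}
\item[(a)] Let $\varphi:Y\to\Z[u]$ satisfy {\rm(1)}, {\rm(2)} and {\rm(3$'$)}. If $d\le2$, or if every value of $\varphi$ which is a constant polynomial is at least $4^{d-1}$, then $\varphi$ is realisable.
\item[(b)] If $d\ge4$, there is a sum of signs of polynomials $\psi:Y\to\N$ such that no function $\psi\,u^{2j}$, with $j\ge0$, is realisable. These functions satisfy {\rm(1)}, {\rm(2)} and {\rm(3$'$)}.
\end{enumerate}
\end{thm}

We use the following bound of Bonnard (\cite{Bo}, see also \cite[Section 3]{MCP3}). On an irreducible algebraic set of dimension $d$, a sum of signs of polynomials with values in $[-c,c]$, where $c$ is even, coincides on a non-empty Zariski open set with a sum of at most $2^{d-1}c$ signs of polynomials.

\begin{proof}[Proof of Theorem \ref{signs}]
In both parts we test condition (3).

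\vskip 3mm
\textbf{Proof of (a)}

The hypotheses pass to algebraic subsets of $Y$. By Remark \ref{generic}, we may thus assume that $Y$ is irreducible, and we may shrink it. Put $m=\max(2,d)$. It suffices to find a counting function $N_0$ such that
\begin{equation}\label{residue}
N_0\equiv\chi_\varphi \pmod{2^m}\ \text{ on } Y,\qquad N_0\le\chi_\varphi\ \text{ on } Y\setminus Y_+.
\end{equation}
Indeed, the positive and negative parts of $\chi_\varphi-N_0$ are then counting functions by Lemma \ref{power}, and the negative part vanishes outside $Y_+$. So (3) holds.

Suppose that $d\le2$. After shrinking $Y$, we have $\chi_\varphi=\sum_{i=1}^s\sgn q_i$, where $q=q_1\cdots q_s$ has no zero. Then $\chi_\varphi\equiv s-1+\sgn q$ modulo $4$. Let $N_0$ be the remainder of $\chi_\varphi$ modulo $4$, and $r\in\{0,1\}$ the parity of $s$. For one of the two choices of sign,
$$N_0=r+\big(1+\sgn(\pm q)\big),$$
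which is a counting function. It satisfies \eqref{residue} because $\chi_\varphi\ge0$ outside $Y_+$, by (2).

Suppose that $d\ge3$. Let $\chi_0$ be the representative of $\chi_\varphi$ modulo $2^d$ with values in $[-2^{d-1},2^{d-1}[$. By Lemma \ref{power}, $\chi_\varphi-\chi_0$ is a difference of counting functions, so $\chi_0$ is a sum of signs of polynomials. By Bonnard's bound, after shrinking $Y$ we have $\chi_0=\sum_{i=1}^s\sgn q_i$ with $s\le4^{d-1}$. Hence
$$N_0=\chi_0+4^{d-1}=(4^{d-1}-s)+\sum_{i=1}^s(1+\sgn q_i)$$
is a counting function, congruent to $\chi_\varphi$ modulo $2^d$. Outside $Y_+$ the difference $\chi_\varphi-N_0$ is a multiple of $2^d$ greater than $-2^{d-1}$, so it is non-negative.

\vskip 3mm
\textbf{Proof of (b)}

The variety $Y$ contains an irreducible algebraic subset of dimension $4$. Realisable functions restrict to realisable functions on it, and a sum of signs of polynomials on it extends by zero to such a sum on $Y$. So we may assume that $Y$ is irreducible of dimension $4$.

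Choose $x_1,\ldots,x_4\in\mathcal P(Y)$ forming a regular system of parameters at a non singular point. Put $s_i=\sgn x_i$ and
$$\psi=(s_1s_2s_3s_4)^2\Big(2+\sum_i s_i+\sum_{i<j}s_is_j\Big).$$
This is a sum of signs of polynomials, and it vanishes where some $x_i$ does. Elsewhere it equals $12$, $4$, $0$, $0$ or $4$ according as $0$, $1$, $2$, $3$ or $4$ of the $x_i$ are negative. Assume that $\psi\,u^{2j}$ is realisable. By Theorem \ref{main}, $\psi=N-N'$ for counting functions $N$ and $N'$, where $N'$, and hence also $N$, vanishes wherever $\psi$ does.

Taylor expansion embeds $K=\mathcal K(Y)$ in the field
$$\widehat K=\R((x_1))((x_2))((x_3))((x_4)).$$
Any formally real finite extension $E$ of $\widehat K$ is henselian, with residue field $\R$ and value group isomorphic to $\Z^4$. So $E^*/E^{*2}$ has order $32$. By the Baer--Krull theorem \cite[\S 10.1]{BCR}, the orderings of $E$ are exactly the $16$ characters of this group which send $-1$ to $-1$. They form an affine space of dimension $4$ over $\Z/2$, and restriction of orderings from $E$ to $\widehat K$ is an affine map. We identify an ordering of $\widehat K$ with the vector in $(\Z/2)^4$ which records the negative $x_i$.

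Let $P\in K[t]$ be attached to $N$ by Lemma \ref{roots}. For an ordering $\sigma$ of $\widehat K$, let $N(\sigma)$ be the number of roots of $P$ in the real closure of $(\widehat K,\sigma)$. This is the total number of extensions of $\sigma$ to the fields $E$ which are the factors of $\widehat K[t]/(P)$. Define $N'(\sigma)$ likewise.

By Sturm's theorem, $N(\sigma)$ and $N'(\sigma)$ are determined by the signs of finitely many non-zero elements of $K$. The same rule gives $N(y)$ and $N'(y)$ for $y$ in a non-empty Zariski open subset of $Y$. By the Artin--Lang theorem \cite[\S 4.1]{BCR}, there is a point $y_\sigma$ of this subset at which those elements and the $x_i$ have the same signs as for $\sigma$. Thus
$$N(\sigma)=N(y_\sigma),\qquad N'(\sigma)=N'(y_\sigma).$$
In particular $N(\sigma)=N'(\sigma)=0$ unless $\sigma$ belongs to
$$\Sigma=\{0,\ e_1,\ e_2,\ e_3,\ e_4,\ e_1+e_2+e_3+e_4\}\subset(\Z/2)^4,$$
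where $e_1,\ldots,e_4$ is the standard basis.

No four distinct elements of $\Sigma$ have sum zero, so $\Sigma$ contains no affine plane. For each formally real factor $E$, the image of the restriction map is an affine subspace contained in $\Sigma$. It therefore has one or two elements, and the fibres of the restriction map have $0$, $8$ or $16$ elements. Hence $N(\sigma)$ and $N'(\sigma)$ are divisible by $8$ for every $\sigma$. But for $\sigma=e_1$ we have $N(\sigma)-N'(\sigma)=\psi(y_\sigma)=4$, a contradiction.
\end{proof}

\begin{rmk}
When $\dim Y=3$, conditions (3) and (3$'$) can differ only in the presence of fibres with fewer than $16$ points. We have not been able to decide whether they do. Theorem \ref{main} itself holds in every dimension.
\end{rmk}

\end{document}
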